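\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand\Aa{\mathcal A}
\newcommand\Ga{\mathcal G}
\newcommand\CC{\mathcal C}
\newcommand\whCC{\widehat{\mathcal C}}
\newcommand\T{\mathbb T}
\newcommand\Z{\mathbb Z}
\newcommand\Zr{\mathcal Z_r}
\newcommand\bd{\partial}
\newcommand\Prob{\mathsf{Pr}}
\newcommand\Ex{\mathsf{E}}
\newcommand\MI{\mathsf{I}}
\newcommand\supp{\operatorname{\sf supp}}
\newcommand\id{\mathit{id}}
\newcommand\etab{\boldsymbol{\eta}}
\newcommand\gb{\mathbf g}
\newcommand\xb{\mathbf x}
\newcommand\uf{\mathfrak u}
\newcommand\one{\mathbf 1}
\newcommand\wt{\widetilde}
\newcommand\ep{\varepsilon}
\numberwithin{equation}{section}
\newtheoremstyle{mythm}{9pt}{9pt}{\itshape}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\theoremstyle{mythm}
\newtheorem{thm}[equation]{Theorem.}
\newtheorem{pro}[equation]{Proposition.}
\newtheorem{lem}[equation]{Lemma.}
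\newtheorem{cor}[equation]{Corollary.}

\begin{document}
\title[The Poisson boundary of lamplighter random walks]
{The Poisson boundary of lamplighter random walks under an optimal moment condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a random walk on the lamplighter group over a homogeneous tree of degree
at least $3$, and let $N$ be the number of lamps modified in one step. Karlsson
and Woess identified the Poisson boundary with a geometric boundary when the walk
has finite first moment. We obtain their conclusion from the sole condition that
$\log(1+N)$ is integrable. The jumps and the positions of the modified lamps are
unrestricted, and the entropy may be infinite. The limit configuration by itself
is the Poisson boundary, and this holds over every countable non-amenable base
group. No weaker bound on the tail of $N$ suffices, even among walks whose lamps
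stabilize. We also answer a question of Frisch and Silva: over any countable base
group, the limit configuration is the Poisson boundary of every non-degenerate
walk with finite entropy and stabilizing lamps.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Put a lamp with $r\ge2$ possible states on every vertex of a homogeneous tree $\T$
of degree at least $3$, and regard $\T$ as the Cayley graph of a free product
$\Ga$ of copies of $\Z$ and $\Z/2\Z$. Here is an example to keep in mind. At each
step, a lamplighter resets the lamp at his position $x$ to a uniformly chosen
state. He then jumps to $xy$, where $y$ is drawn from a probability measure whose
support generates $\Ga$. However heavy the tails of the jumps, his position
converges to an end of the tree, and every lamp is eventually left alone. By a
theorem of {\sc Chawla and Frisch}~\cite{ChFr}, the end need not capture all of
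the asymptotic behaviour of the position. We shall see that the final state of the
lamps always captures the asymptotic behaviour of the entire process.

More generally, let $\Aa\ne\{e\}$ and $\Ga$ be countable groups with identities $e$
and $o$. Let $\whCC=\Aa^{\Ga}$ be the group of all \emph{configurations}, and $\CC$
the subgroup of those $\eta$ for which $\supp(\eta)=\{x:\eta(x)\ne e\}$ is finite.
With $T_x\zeta(y)=\zeta(x^{-1}y)$, the wreath product
$\Gamma=\Aa\wr\Ga=\CC\rtimes\Ga$ and its action on $\whCC$ are given by
$$
(\eta,x)(\eta',x')=(\eta\cdot T_x\eta',\,xx')\,,\qquad
(\eta,x)\zeta=\eta\cdot T_x\zeta\,.
$$
By the \emph{tree case} we mean that $\Ga\equiv\T$ as above and $\Aa=\Zr=\Z/r\Z$,
written additively. Let $\mu$ be a probability measure on $\Gamma$, let $\wt\mu$ be
its projection to $\Ga$, and let $Z_n=(Y_n,X_n)$ be the right random walk with law
$\mu$ starting at the identity $\id$. The lamps \emph{stabilize} if, almost surely,
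$Y_n(x)$ is eventually constant for every $x$. The limit is then denoted
$Y_\infty$.

In the tree case, {\sc Karlsson and Woess}~\cite{KW} introduced a geometric
boundary $\Pi$, consisting of an end together with a configuration that accumulates
nowhere else. They proved that $Z_n$ converges to $\Pi$ if $\mu$ has finite first
moment or if the lamplighter operates at bounded range. Their main theorem says
that $\Pi$ is the Poisson boundary under the first of these hypotheses. Each of the
two hypotheses implies the \emph{logarithmic condition}
\begin{equation}\label{eq:log}
\sum_{(\eta,x)\in\Gamma}\log\bigl(1+|\supp(\eta)|\bigr)\,\mu(\eta,x)<\infty\,.
\end{equation}
This condition only counts lamps. It does not restrict their positions, their
states or the jump $x$, and it allows infinite entropy.

Our main result, Theorem \ref{thm:Poisson}, is the following. \emph{If $\Ga$ is any
countable non-amenable group, $\supp(\mu)$ generates $\Gamma$ and \eqref{eq:log}
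holds, then the lamps stabilize, and $\whCC$ with the distribution of $Y_\infty$ is
the Poisson boundary.} In the tree case, \eqref{eq:log} also gives convergence to
$\Pi$, so that $\Pi$ is the Poisson boundary, and the Dirichlet problem at infinity
is solvable (Theorems \ref{thm:conv} and \ref{thm:Diri}).

One would like $Y_\infty$ to describe the Poisson boundary whenever it exists.
This is false by \cite{ChFr}. In Section \ref{optimal} we show that \eqref{eq:log}
is the exact threshold in terms of the number of lamps. Under any tail bound that
does not imply \eqref{eq:log}, there are walks whose lamps do not stabilize, and
there are walks whose lamps stabilize but whose Poisson boundary is larger. For
finite entropy, on the other hand, we prove the desired statement over every base
group, under a mild non-degeneracy condition (Theorem \ref{thm:entropy}).

We now review the earlier work that is closest to ours. The problem goes back to
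{\sc Kaimanovich and Vershik}~\cite{KaVe}. The theorem of \cite{KW} was extended by
{\sc Sava}~\cite{Sa} to hyperbolic groups and groups with infinitely many ends.
Lamplighters over $\Z^d$ were treated by {\sc Erschler}~\cite{Er} and by
{\sc Lyons and Peres}~\cite{LP}. The latter also covered finitely generated base
groups, for finite lamp groups, finite entropy and bounded lamp range. The strongest
previous result that we know is due to {\sc Frisch and Silva}~\cite{FS}: if the
entropy is finite and the lamps stabilize, then the Poisson boundary is given by
$Y_\infty$ together with the Poisson boundary of $(X_n)$. They removed the second
component under a first moment hypothesis, and asked whether that hypothesis is
needed \cite[Question 1.7]{FS}. Theorem \ref{thm:entropy} answers this question.

All of these identifications concern finite entropy, as does the one for hyperbolic
groups by {\sc Chawla, Forghani, Frisch and Tiozzo}~\cite{CFFT}. For infinite
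entropy, {\sc Erschler and Kaimanovich}~\cite{EK} described the boundaries of
specially constructed measures. {\sc Forghani and Tiozzo}~\cite{FT}, extending work
of Forghani and Kaimanovich, treated free semigroups under a logarithmic moment for
the number of occurrences of a given word. Condition \eqref{eq:log} is analogous to
theirs. Our use of cut times and of a Green function follows {\sc James and
Peres}~\cite{JP} and \cite{Er}, \cite{LP}. The principal new step is to find the cut
times in the limit configuration, without any geometric assumption on $\Ga$, by
means of a graph on the set of lit lamps.

\section{Convergence to the geometric boundary}\label{convergence}

We work on $(\Omega,\Prob)=(\Gamma,\mu)^{\Z}$, with coordinates
$\gb_n=(\etab_n,\xb_n)$ and the ergodic shift $\theta$, where
$\gb_n\circ\theta=\gb_{n+1}$. Put $X_0=o$ and $X_n=X_{n-1}\xb_n$ for all $n\in\Z$.
For $n\ge1$,
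$$
Z_n=\gb_1\cdots\gb_n\quad\text{and}\quad
Y_n=(T_{X_0}\etab_1)\cdots(T_{X_{n-1}}\etab_n)\,.
$$
Step number $n$ can only modify lamps in the set
$$
L_n=X_{n-1}\bigl(\{o\}\cup\supp(\etab_n)\bigr)\,,\quad\text{of size}\quad N_n=|L_n|\,.
$$
We have $L_n\circ\theta^m=X_m^{-1}L_{m+n}$, and $(L_n)_{n\le0}$ is independent of
$(L_n)_{n\ge1}$.

In this section and the next, \emph{we assume that $\Ga$ is non-amenable, that
$\supp(\mu)$ generates $\Gamma$ as a group, and that \eqref{eq:log} holds.} The
$N_n$ are identically distributed, so the last assumption gives
\begin{equation}\label{eq:tempered}
\sum_{n\in\Z}\Prob\bigl[N_n>e^{\alpha|n|}\bigr]<\infty
\quad\text{for every }\alpha>0\,.
\end{equation}
In particular, $(\log N_n)/|n|\to0$ almost surely. The letter $C$ denotes constants
whose value may change. We write $\sigma^{(n)}$ for convolution powers, and
$\check\sigma(x)=\sigma(x^{-1})$.

The word metric tells us little when the tails are arbitrary. We use instead a
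Green function adapted to $\mu$, and think of $f(x^{-1}y)$ as the proximity of $x$
and $y$.

\begin{lem}\label{lem:f}
There are $\lambda\in(0,1)$ and a strictly positive function $f\in\ell^2(\Ga)$ with
$f(x^{-1})=f(x)\le f(o)$, such that for all $u\in\Ga$, $n\in\Z$ and $t>0$,
$$
\Prob\bigl[N_n\le t\,,\ f(uz)\ge f(u)\text{ for some }z\in L_n\bigr]
\le C\,t\,\lambda^{|n|}.
$$
\end{lem}

\begin{proof}
Let $\|\sigma\|$ be the norm of right convolution by $\sigma$ on $\ell^2(\Ga)$.
Convolution by $\wt\mu$ has spectral radius less than $1$; see \cite{DG}. Indeed,
otherwise it has an approximate eigenvalue of modulus $1$. By uniform convexity,
the absolute values of the approximate eigenvectors are then almost invariant under
$\supp(\wt\mu)$, which contradicts non-amenability.

Consider the probability measures $\sigma_n(z)=\Ex[\one_{z\in L_n}/N_n]$. We have
$\sigma_n=\wt\mu^{(n-1)}*\sigma_1$ for $n\ge1$, and
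$\sigma_n=\check{\wt\mu}^{(|n|)}*\sigma_0$ for $n\le0$. Hence
$\|\check\sigma_n\|=\|\sigma_n\|\le C\rho^{|n|}$ for some $\rho<1$. Take
$\lambda\in(\rho,1)$ and a symmetric probability measure $\tau$ with full support,
and put
$$
\sigma=c\Bigl(\tau+\sum_{n\in\Z}\lambda^{-|n|}(\sigma_n+\check\sigma_n)\Bigr),
\qquad f=\sum_{j\ge0}\sigma^{(j)},
$$
where $c>0$ is so small that $\|\sigma\|<1$. Then $f$ is symmetric, strictly
positive and in $\ell^2(\Ga)$. Convolution by $f$ is the inverse of a positive
operator, so $f$ is positive definite and $f\le f(o)$. Since $\sigma$ is symmetric,
$\sum_z f(uz)\sigma(z)=f*\sigma(u)\le f(u)$. Therefore
$$
\Ex\Bigl[\frac1{N_n}\sum_{z\in L_n}f(uz)\Bigr]\le c^{-1}\lambda^{|n|}f(u)\,.
$$
On the event in the statement, the random variable on the left is at least
$f(u)/t$. Now apply Markov's inequality.
\end{proof}

Fix $\alpha>0$ with $e^{2\alpha}\lambda^{1/3}<1$. Taking $u=v^{-1}$ in the lemma, we
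get for every $v\in\Ga$
\begin{equation}\label{eq:touch}
\Prob[v\in L_n]\le\Prob\bigl[N_n>e^{\alpha|n|}\bigr]+C(e^{\alpha}\lambda)^{|n|}.
\end{equation}
The right hand side is summable, and the Borel--Cantelli lemma gives the following.

\begin{pro}\label{pro:stab}
Almost surely, each $v\in\Ga$ belongs to only finitely many of the sets $L_n$,
$n\in\Z$. In particular, the lamps stabilize.
\end{pro}

For the rest of this section we are in the tree case. Let $\bd\T$ be the space of
ends and $\widehat\T=\T\cup\bd\T$ the end compactification. Write $|x|$ for the
distance from $o$ to $x$, and $(w|z)$ for the length of the common part of the
geodesics from $o$ to $w$ and to $z$. The boundary of \cite{KW} is
$$
\Pi=\bigl\{(\zeta,\uf)\in\whCC\times\bd\T:\ \supp(\zeta)
\text{ has no accumulation point other than }\uf\bigr\},
$$
with the topology induced by the compact space $\whCC\times\widehat\T$. We use the
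theorem of {\sc Cartwright and Soardi}~\cite{CaSo}: a random walk on $\Ga\equiv\T$
whose law has generating support converges almost surely to a random end, and the
distribution of that end has no atoms. This applies to $\wt\mu$ and to
$\check{\wt\mu}$. We put $X_\infty=\lim X_n$.

The next estimate is of the kind obtained by the pivoting method of
{\sc Gou\"ezel}~\cite{Go}. We give a direct proof, which combines the tree norm of
{\sc James}~\cite{Ja} with the averaging argument of {\sc Powers}~\cite{Po}.

\begin{lem}\label{lem:geodesic}
There is $\kappa<1$ such that $\Prob[X_n^{-1}v\in\gamma]\le C\kappa^n$ for all
$n\ge0$, all vertices $v$ and all finite geodesic paths $\gamma$.
\end{lem}

\begin{proof}
For a finite measure $\varphi$ on $\T$, let
$\|\varphi\|_*=\sup\bigl(\sum_j\varphi(\gamma_j)^2\bigr)^{1/2}$, where the supremum
is over finite families of pairwise disjoint geodesic paths $\gamma_j$. This
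quantity is homogeneous, subadditive, monotone and invariant under isometries.

We claim that there are $\ell,m\ge1$ and
$s_1,\dots,s_9\in\supp(\check{\wt\mu}^{(m)})$ with $|s_i|\ge2\ell$, such that the
nine cones $V_i^+=\{x:(x|s_i)\ge\ell\}$ are pairwise disjoint, and so are the nine
cones $V_i^-=\{x:(x|s_i^{-1})\ge\ell\}$. Indeed, choose $\ell$ so that both limit
distributions give mass less than $1/100$ to the ends of every cone of depth
$\ell$. For large $m$, nine independent samples from $\check{\wt\mu}^{(m)}$ then
have these properties with positive probability.

Since $(s_ix|s_i)=|s_i|-(s_i^{-1}|x)$, the element $s_i$ maps $\T\setminus V_i^-$
into $V_i^+$. Write $\varphi=\varphi_i'+\varphi_i''$, where $\varphi_i'$ is the
restriction to $V_i^-$. The cones are convex, so
$\sum_i\|\varphi_i'\|_*^2\le\|\varphi\|_*^2$, whence
$\|\sum_is_i\varphi_i'\|_*\le3\|\varphi\|_*$. A geodesic meets at most two of the
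cones $V_i^+$, whence
$$
\Bigl\|\sum_is_i\varphi_i''\Bigr\|_*^2\le2\sum_i\|\varphi_i''\|_*^2
\le18\,\|\varphi\|_*^2\,.
$$
Thus averaging over $s_1,\dots,s_9$ multiplies $\|\cdot\|_*$ by at most
$(1+\sqrt2)/3<1$. The measure $\check{\wt\mu}^{(m)}$ dominates a positive multiple
of this average, and left convolution by a probability measure never increases
$\|\cdot\|_*$. Hence $\|\check{\wt\mu}^{(n)}*\delta_v\|_*\le C\kappa^n$, and
$\check{\wt\mu}^{(n)}*\delta_v$ is the distribution of $X_n^{-1}v$.
\end{proof}

\begin{thm}\label{thm:conv}
In the tree case, suppose that $\supp(\mu)$ generates $\Gamma$ and that
\eqref{eq:log} holds. Then $Z_n$ converges almost surely to
$Z_\infty=(Y_\infty,X_\infty)\in\Pi$.
\end{thm}

\begin{proof}
It only remains to locate $\supp(Y_\infty)$. A vertex $v$ lies on the geodesic from
$X_{n-1}$ to $X_{n-1}y$ precisely when $X_{n-1}^{-1}v$ lies on the geodesic from
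$o$ to $y$. Take $a>0$ with $e^a\kappa<1$. Since $\etab_n$ is independent of
$X_{n-1}$, Lemma \ref{lem:geodesic} shows that $v$ lies on a geodesic from
$X_{n-1}$ to a point of $L_n$ with probability at most
$\Prob[N_n>e^{an}]+C(e^a\kappa)^n$. This is summable. So almost surely, for every
$v$ and all large $n$, the set $L_n$ lies in the component of $\T\setminus\{v\}$
that contains $X_{n-1}$, which is the component of $X_\infty$. Hence only finitely
many points of $\supp(Y_\infty)$ lie outside that component.
\end{proof}

\section{The Poisson boundary}\label{Poisson}

A \emph{boundary variable} is a measurable function $\beta$ of $(\gb_n)_{n\ge1}$,
with values in a standard Borel $\Gamma$-space, such that
$\beta=\gb_1(\beta\circ\theta)$ almost surely. Examples are $Y_\infty$ and
$Z_\infty$. There is a boundary variable $\beta^*$ of which every other one is
almost surely a function. It generates the $\sigma$-algebra of shift-invariant
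events of the trajectory $(Z_n)$, and its range and distribution form the Poisson
boundary; see \cite{KaVe}, \cite{Kai}. We call $\beta$ \emph{maximal} if $\beta^*$
is almost surely a function of $\beta$.

We first need a criterion for maximality that is valid for infinite entropy. The
discussion up to the end of Proposition \ref{pro:criterion} applies to any
probability measure on any countable group.

Let $\nu_\beta$ be the distribution of $\beta$. Since
$\beta=Z_n(\beta\circ\theta^n)$, and $\beta\circ\theta^n$ is independent of
$\gb_1,\dots,\gb_n$, we have for $g_1,\dots,g_n\in\supp(\mu)$
$$
\Prob[\gb_1=g_1,\dots,\gb_n=g_n\mid\beta]
=\mu(g_1)\cdots\mu(g_n)\,\frac{d(g_1\cdots g_n\nu_\beta)}{d\nu_\beta}(\beta)\,.
$$
Put $p_n^\beta(g)=\Prob[Z_n=g\mid\beta]$ and
$M_n=p_n^{\beta^*}(Z_n)/p_n^{\beta}(Z_n)$. By the last formula, $M_n$ is also the
ratio of the two conditional probabilities of the observed sequence
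$(\gb_1,\dots,\gb_n)$. The chain rule for Radon--Nikodym derivatives gives
\begin{equation}\label{eq:cocycle}
M_n=\prod_{k=0}^{n-1}M_1\circ\theta^k\quad\text{almost surely.}
\end{equation}

\begin{lem}\label{lem:I}
The number $I(\beta)=\Ex[\log M_1]$ is well defined and lies in $[0,\infty]$. If it
is zero, then $\beta$ is maximal.
\end{lem}

\begin{proof}
Conditioning on $\beta^*$ shows that $\Ex[1/M_1]\le\Ex\sum_gp_1^\beta(g)=1$. We have
$\log M_1\ge1-1/M_1$, with equality only when $M_1=1$. This proves the first claim,
and shows that $I(\beta)=0$ implies $M_1=1$ almost surely. Then $M_n=1$ for all
$n$. So the conditional distributions of $(\gb_1,\dots,\gb_n)$ given $\beta^*$ and
given $\beta$ agree on the support of the former, and hence everywhere. It follows
that $\one_E=\Prob[E\mid\beta^*]=\Prob[E\mid\beta]$ for every $\beta^*$-measurable
event $E$.
\end{proof}

For finite entropy, the next statement is a form of the criterion of
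{\sc Kaimanovich}~\cite{Kai}, as enhanced in \cite[Cor.~2.3]{LP}. The counting
argument is the same as there.

\begin{pro}\label{pro:criterion}
Suppose that for every $\ep>0$ there are $\beta$-measurable random sets
$Q_n\subset\Gamma$ and a constant $C$ such that $|Q_n|\le Ce^{\ep n}$ and
$$
\Prob[Z_n\in Q_n\text{ for infinitely many }n]>0\,.
$$
Then $\beta$ is maximal.
\end{pro}

\begin{proof}
Otherwise, choose $\ep$ with $0<2\ep<I(\beta)$. By \eqref{eq:cocycle} and the
ergodic theorem, $\frac1n\log M_n\to I(\beta)$ almost surely, also when
$I(\beta)=\infty$. Thus $p_n^\beta(Z_n)\le1/M_n\le e^{-2\ep n}$ for all large $n$.
But conditioning on $\beta$ gives
$$
\Prob\bigl[Z_n\in Q_n\,,\ p_n^\beta(Z_n)\le e^{-2\ep n}\bigr]\le Ce^{-\ep n}.
$$
By the Borel--Cantelli lemma, $Z_n\in Q_n$ only finitely often, almost surely. This
is a contradiction.
\end{proof}

We return to the wreath product and to the function $f$ of Lemma \ref{lem:f}. Say
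that $v$ lies \emph{between} $z$ and $w$ if
$$
f(z^{-1}w)<\min\bigl\{f(z^{-1}v),\,f(v^{-1}w)\bigr\}.
$$
Since $f\le f(o)$, this forces $z\ne w$. Given $S\subset\Ga$, join two distinct
points of $S$ by an edge if no point of $S$ lies between them. This is the
\emph{relative neighbourhood graph} of $S$, a construction due to
{\sc Toussaint}~\cite{To} for point sets in the plane.

\begin{lem}\label{lem:connected}
The relative neighbourhood graph of any $S\subset\Ga$ is connected.
\end{lem}

\begin{proof}
Let $z,w\in S$. As $f\in\ell^2(\Ga)$ is strictly positive, only finitely many of
its values exceed $f(z^{-1}w)$. We use induction on their number. If $z$ and $w$
are neither equal nor adjacent, then some $v\in S$ lies between them, and the
induction hypothesis connects $z$ to $v$ and $v$ to $w$.
\end{proof}

For $j<m<k$, say that the time $m$ \emph{separates} $j$ from $k$ if $X_m$ lies
between $z$ and $w$ for all $z\in L_j$ and $w\in L_k$. This notion is compatible
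with the shift.

\begin{lem}\label{lem:separate}
Almost surely, for all but finitely many pairs $j\le0<k$, every time in the middle
third of $[j,k]$ separates $j$ from $k$.
\end{lem}

\begin{proof}
We first show that
$$
\Prob[N_j\le t\,,\ N_k\le t\,,\ m\text{ does not separate $j$ from }k]
\le Ct^2(\lambda^{k-m}+\lambda^{m-j})\,.
$$
For this we may shift to $m=0$, so that $X_m=o$ and $L_j$, $L_k$ are independent.
Condition on $L_j$ and apply Lemma \ref{lem:f} with $u=z^{-1}$ for each $z\in L_j$.
This bounds the probability that $f(z^{-1}w)\ge f(z^{-1})$ for some $z$ and $w$ by
$Ct^2\lambda^{k}$. As $f$ is symmetric, exchanging the roles of $j$ and $k$ deals
with $f(z^{-1}w)\ge f(w)$.

Now let $j\le0<k$, $l=k-j$ and $t=e^{\alpha l}$, with $m$ in the middle third. For
each $l$ there are at most $l^2$ such triples $(j,m,k)$, and
$\sum_ll^2e^{2\alpha l}\lambda^{l/3}<\infty$. Moreover, by \eqref{eq:tempered},
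almost surely $\max_{|i|\le l}N_i\le e^{\alpha l}$ for all large $l$. The
Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{thm}\label{thm:Poisson}
Let $\Aa\ne\{e\}$ be a countable group and $\Ga$ a countable non-amenable group.
Let $\mu$ be a probability measure on $\Gamma=\Aa\wr\Ga$ that satisfies
\eqref{eq:log} and whose support generates $\Gamma$. Then $\whCC$ with the
distribution of $Y_\infty$ is the Poisson boundary.

In the tree case, $\Pi$ with the distribution of $Z_\infty$ is the Poisson boundary
as well.
\end{thm}

\begin{proof}
The second statement follows from the first and Theorem \ref{thm:conv}. For the
first, let $S=\supp(Y_\infty)$, with its relative neighbourhood graph. We show that
at infinitely many times $n$, the element $Z_n$ can be read off from $Y_\infty$, up
to subexponentially many choices.

\smallskip\noindent
\emph{Step 1. Marked times.} By Proposition \ref{pro:stab}, the ordered products
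$$
Y^-=\prod_{k\le0}T_{X_{k-1}}\etab_k\quad\text{and}\quad
Y^*=\prod_{k\in\Z}T_{X_{k-1}}\etab_k=Y^-\cdot Y_\infty
$$
exist pointwise. Suppose that $Y^*\equiv e$ almost surely. As $Y^-$ and $Y_\infty$
are independent, $Y_\infty$ is then almost surely equal to a fixed configuration.
That configuration is invariant under $\supp(\mu)$, hence under $\Gamma$, which is
absurd. So $\Prob[Y^*(b)\ne e]>0$ for some $b\in\Ga$. Conjugation of $\mu$ by
$b\in\Ga\subset\Gamma$ preserves the hypotheses and the conclusion, and replaces
$Y^*$ by $T_{b^{-1}}Y^*$. We may therefore assume from the outset that $b=o$.

Call $m\in\Z$ \emph{marked} if $Y^*(X_m)\ne e$ and $X_m\notin L_j$ for all
$j\le m-s$. Here $s\ge1$ is fixed so large that $0$ is marked with positive
probability. The marked times form a stationary ergodic set. Also,
\begin{equation}\label{eq:marked}
X_m\in S\quad\text{whenever $m\ge s$ is marked,}
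\end{equation}
because then $Y^-(X_m)=e$. By the ergodic theorem, almost surely for all large $l$,
every subinterval of $[-l,l]$ of length $l/3$ contains a marked time.

\smallskip\noindent
\emph{Step 2. Good times.} By Step 1 and Lemma \ref{lem:separate}, we can choose an
integer $l_0\ge1$, a finite set $K\subset\Ga$ and $\zeta_0\in\Aa^K$ such that the
following event $E$ has positive probability:
\begin{itemize}
\item the time $0$ is marked;
\item whenever $j\le0<k$ and $k-j>l_0$, some marked time $m\in[j+s,k)$ separates
$j$ from $k$;
\item $L_i\subset K$ for all $|i|\le l_0$, and $Y_\infty|_K=\zeta_0$.
\end{itemize}
Call $n\ge s$ \emph{good} for $\omega\in\Omega$ if $\theta^n\omega\in E$. Almost
surely there are infinitely many good times. For such a time put
$$
P=\bigcup_{j=1}^nL_j\,,\qquad F=\bigcup_{k>n}L_k\,,\qquad W=X_nK\,.
$$
Then $S\subset P\cup F$ and $X_n\in S\cap W$. We claim that
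\begin{equation}\label{eq:cut}
\text{if $z\in P$ and $w\in F$ are equal, or adjacent in $S$, then $z,w\in W$.}
\end{equation}
Indeed, let $z\in L_j$ and $w\in L_k$ with $1\le j\le n<k$. If $k-j>l_0$, then
$X_m$ lies between $z$ and $w$ for some marked $m\ge j+s$, and $X_m\in S$ by
\eqref{eq:marked}. This is impossible. So $k-j\le l_0$, and $L_j\cup L_k\subset W$.

\smallskip\noindent
\emph{Step 3. Recovering $Y_n$ from $X_n$.} Let $n$ be good, and delete from the
graph all edges with both endpoints in $W$. By Lemma \ref{lem:connected}, every
component of the resulting graph meets $W$. By \eqref{eq:cut}, the set $S\cap P$ is
a union of components. Thus $S\cap P$ is determined by $S$, by $X_n$, and by the
subset $S\cap P\cap W$ of $W$.

Recall that $Y_\infty=Y_n\cdot T_{X_n}(Y_\infty\circ\theta^n)$, and that
$P\cap F\subset W$ by \eqref{eq:cut}. It follows that
$$
Y_n(v)=\begin{cases}
Y_\infty(v)\,\zeta_0(X_n^{-1}v)^{-1},&\text{if }v\in W,\\
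Y_\infty(v)\,,&\text{if }v\in(S\cap P)\setminus W,\\
e\,,&\text{otherwise.}
\end{cases}
$$
Given $Y_\infty$ and $X_n$, this leaves at most $2^{|K|}$ possibilities for $Y_n$.

\smallskip\noindent
\emph{Step 4. Recovering $X_n$.} List the points of $S$ in order of decreasing $f$,
breaking ties by a fixed enumeration of $\Ga$. For $k>2n\ge2$, the set $X_n^{-1}L_k$
is independent of $X_n$ and distributed like $L_{k-n}$. By Lemma \ref{lem:f},
$$
\Prob\bigl[N_k\le e^{\alpha k},\ f(w)\ge f(X_n)\text{ for some }w\in L_k\bigr]
\le Ce^{\alpha k}\lambda^{k/2}.
$$
This is summable over all such pairs $(n,k)$. Hence, almost surely for all large
$n$, every $w\in S$ with $f(w)\ge f(X_n)$ belongs to $L_1\cup\dots\cup L_{2n}$. That
set has $e^{o(n)}$ elements by \eqref{eq:tempered}. So, given $\ep>0$, at all large
good times $X_n$ is among the first $e^{\ep n}$ points of the list.

Let $Q_n$ consist of the elements of $\Gamma$ which the recipe of Step 3 produces
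from one of these points $x$ and a subset of $xK$. Then $Q_n$ is a measurable
function of $Y_\infty$, it has at most $2^{|K|}e^{\ep n}$ elements, and it contains
$Z_n$ at all large good times. Proposition \ref{pro:criterion} applies.
\end{proof}

\section{Random walks with finite entropy}\label{entropy}

In this section $\Ga$ is any countable group, and \eqref{eq:log} is not assumed. We
write $H$ for entropy and $\MI$ for mutual information. Let $\xi$ be the boundary
variable of the Poisson boundary of $(\Ga,\wt\mu)$. We shall use the following
result \cite[Thm.~1.3]{FS}.

\begin{pro}[{[Frisch and Silva].}]\label{pro:FS}
If $H(\mu)<\infty$ and the lamps stabilize, then the boundary variable
$(Y_\infty,\xi)$ is maximal.
\end{pro}

The component $\xi$ cannot be omitted if $\mu$ is carried by the subgroup $\Ga$ and
$\xi$ is non-trivial. To exclude such cases, we use the same condition as
\cite[Thm.~1.6]{FS}. It holds whenever $\supp(\mu)$ generates $\Gamma$ as a
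semigroup.

\begin{thm}\label{thm:entropy}
Let $\Aa$ and $\Ga$ be countable groups and $\mu$ a probability measure on
$\Aa\wr\Ga$ with finite entropy, for which the lamps stabilize. Suppose that the
semigroup generated by $\supp(\mu)$ contains two distinct elements with the same
projection to $\Ga$. Then $\whCC$ with the distribution of $Y_\infty$ is the Poisson
boundary.
\end{thm}

As in \cite{LP} and \cite{FS}, we estimate the entropy of the trajectory sampled at
multiples of a large time. Without a moment condition, the support of $Y_\infty$
may be too large to locate that trajectory. We replace it by the set of lamps whose
state is hard to predict.

\begin{proof}
Replace $\mu$ by a convolution power of $(\mu+\delta_{\id})/2$. This preserves the
hypotheses and the distribution of $Y_\infty$, and bounded harmonic functions remain
harmonic. So we may assume that $\supp(\mu)$ contains $g=(\eta,x)$ and
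$g'=(\eta',x)$, where $\Delta=\{y:\eta(y)\ne\eta'(y)\}$ is non-empty.

Let $h=\lim H(X_n)/n$. By \cite{KaVe}, \cite{De}, the variable $\xi$ is trivial if
$h=0$, and in any case
\begin{equation}\label{eq:Shannon}
-\tfrac1n\log\wt\mu^{(n)}(X_n)\to h\quad\text{almost surely and in }L^1.
\end{equation}
In view of Proposition \ref{pro:FS}, we may assume that $h>0$. Then $(X_n)$ is
transient.

Enumerate $\Ga=\{b_1,b_2,\dots\}$. For $\zeta\in\whCC$ put
$$
\pi_i(\zeta)=\Prob\bigl[Y_\infty(b_i)=\zeta(b_i)\bigm|
Y_\infty(b_j)=\zeta(b_j)\text{ for all }j<i\bigr],
$$
with the value $0$ if the condition has probability $0$. Define
$$
D=\{b_i:\pi_i(Y_\infty)\le1/2\}\,.
$$

\smallskip\noindent
\emph{Step 1. The set $D$ is thin.} If a discrete random variable $V$ determines a
finite set $F\subset\Ga$ and the restriction $Y_\infty|_F$, then
\begin{equation}\label{eq:thin}
\Ex\,|D\cap F|\le H(V)/\log2\,.
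\end{equation}
Indeed, fix a value $v$ of $V$, with corresponding set $F_v$ and restriction
$\zeta_v$. Each factor of
$\prod_{b_i\in F_v}\one_{Y_\infty(b_i)=\zeta_v(b_i)}/\pi_i(Y_\infty)$ has
conditional expectation at most $1$, given the states of the preceding lamps. So
the product has expectation at most $1$. On $[V=v]$ it is at least $2^{|D\cap F|}$.
By Jensen's inequality,
$\Ex[\,|D\cap F|\mid V=v]\,\log2\le-\log\Prob[V=v]$. Averaging over $v$ gives
\eqref{eq:thin}.

\smallskip\noindent
\emph{Step 2. The set $D$ follows the trajectory.} For each $\delta>0$ there is a
finite set $K_0\subset\Ga$ such that
\begin{equation}\label{eq:follow}
\Prob[D\cap X_mK_0=\emptyset]\le\delta\quad\text{for all }m\ge0\,.
\end{equation}
Call $n\ge1$ \emph{free} if $\gb_n\in\{g,g'\}$. Condition on the set of free times
and on all other increments. This determines $(X_n)$. The choices between $g$ and
$g'$ are then independent, and each option has probability at least
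$c=\min\{\mu(g),\mu(g')\}$.

For free $n$, let $v_n$ be the first point of $X_{n-1}\Delta$ in the enumeration.
Changing the choice at time $n$ changes $Y_\infty(v_n)$, but no earlier lamp in the
enumeration. So it does not affect which earlier points belong to $D$. Moreover,
whatever the other choices are, at least one of the two options gives $v_n\in D$,
because two distinct states cannot both have conditional probability above $1/2$.
Examining the points in the order of the enumeration, we see that any $p$ distinct
points among the $v_n$ all miss $D$ with conditional probability at most $(1-c)^p$.

Choose $p$ with $(1-c)^p\le\delta/2$. By transience and stationarity, there is a
finite set $K_0$ such that, with probability at least $1-\delta/2$ for every $m$,
at least $p|\Delta|$ distinct positions $X_{n-1}$ with free $n>m$ satisfy
$X_{n-1}\Delta\subset X_mK_0$. These yield at least $p$ distinct points $v_n$ in
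$X_mK_0$, and \eqref{eq:follow} follows.

\smallskip\noindent
\emph{Step 3. The sampled trajectory has small conditional entropy.} Fix $\delta$
and $K_0$. For integers $t\ge1$ and $j\ge0$ put
$$
K_t=\{y:\wt\mu^{(t)}(y)\ge e^{-2ht}\},\quad K=K_tK_0\,,\quad
W_j=X_{jt}K\,,\quad U_j=X_{jt}^{-1}X_{(j+1)t}\,.
$$
Then $|K|\le|K_0|e^{2ht}$, and $\Prob[U_j\in K_t]\to1$ as $t\to\infty$. Given $J$,
call $j\in\{0,\dots,J-1\}$ \emph{regular} if
\begin{itemize}
\item[(i)] $W_j\cap W_i=\emptyset$ for all $i>j+10$, and
\item[(ii)] no lamp in $W_j$ is modified after time $2Jt$.
\end{itemize}
If (i) fails, then $X_{jt}^{-1}X_{jt+n}\in KK^{-1}$ for some $n>10t$. This has
probability at most
$$
\Prob\bigl[\wt\mu^{(n)}(X_n)>e^{-hn/2}\text{ for some }n>10t\bigr]
+|K|^2\sum_{n>10t}e^{-hn/2},
$$
which tends to $0$ as $t\to\infty$. The probability that (ii) fails is at most the
probability that a lamp in $K$ is modified after time $Jt$. For fixed $t$, this
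tends to $0$ as $J\to\infty$, since the lamps stabilize.

Let $F$ be the union of the $W_j$ with regular $j$. Let $V$ consist of
$\gb_1,\dots,\gb_{2Jt}$ and the set of regular indices. By (ii), $V$ determines $F$
and $Y_\infty|_F$. By (i), each point of $F$ lies in at most $11$ of the sets $W_j$
with regular $j$. As $H(V)\le2JtH(\mu)+J\log2$, we obtain from \eqref{eq:thin}
$$
\sum_{j<J}\Prob\bigl[j\text{ is regular},\ |D\cap W_j|>t^2\bigr]
\le\frac{11\,\Ex|D\cap F|}{t^2}\le\frac{CJ}{t}\,,
$$
where $C$ depends only on $H(\mu)$. Together with \eqref{eq:follow}, this shows that
the events
$$
G_j=\bigl[U_j\in K_t\,,\ D\cap X_{(j+1)t}K_0\ne\emptyset\,,\ |D\cap W_j|\le t^2\bigr]
$$
satisfy $\limsup_{t}\limsup_{J}\frac1J\sum_{j<J}\Prob(G_j^c)\le\delta$.

On $G_j$, the point $X_{(j+1)t}$ lies in $(D\cap W_j)K_0^{-1}$. This set is
determined by $Y_\infty$ and $X_{jt}$, and has at most $t^2|K_0|$ elements. Reveal
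whether $G_j$ occurs, and on its complement use Gibbs' inequality with the measure
$\wt\mu^{(t)}$. This gives
$$
\begin{aligned}
H(U_j\mid Y_\infty,U_0,\dots,U_{j-1})
&\le\log\bigl(2t^2|K_0|\bigr)+\Ex\bigl[-\one_{G_j^c}\log\wt\mu^{(t)}(U_j)\bigr]\\
&\le ht\,\Prob(G_j^c)+o(t)\,,
\end{aligned}
$$
uniformly in $j$, by the $L^1$-convergence in \eqref{eq:Shannon}. As $\delta$ was
arbitrary,
\begin{equation}\label{eq:coarse}
\lim_{t\to\infty}\ \limsup_{J\to\infty}\ \frac1{Jt}\,
H(U_0,\dots,U_{J-1}\mid Y_\infty)=0\,.
\end{equation}

\smallskip\noindent
\emph{Step 4. Conclusion.} Write $\gb_a^b=(\gb_a,\dots,\gb_b)$, and likewise
$U_a^b$. The variable $\xi$ is a function of $(U_j)_{j\ge0}$, since it is determined
by the limits of bounded harmonic functions along $(X_{jt})$. By
\eqref{eq:cocycle}, Proposition \ref{pro:FS} and martingale convergence,
$$
t\,I(Y_\infty)=H(\gb_1^t\mid Y_\infty)-H(\gb_1^t\mid Y_\infty,\xi)
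\le\lim_{m\to\infty}\MI(\gb_1^t;U_0^{m-1}\mid Y_\infty)\,.
$$
Given $\gb_1^{jt}$, the variables $Y_\infty$ and $Y_\infty\circ\theta^{jt}$
determine each other, and the later increments are independent of $\gb_1^{jt}$. So
the chain rule yields
$$
\begin{aligned}
H(U_0^{J+m-1}\mid Y_\infty)&\ge\MI(\gb_1^{Jt};U_0^{J+m-1}\mid Y_\infty)\\
&\ge\sum_{j<J}\MI\bigl(\gb_{jt+1}^{jt+t};U_j^{j+m-1}\bigm|Y_\infty,\gb_1^{jt}\bigr)
=J\,\MI(\gb_1^t;U_0^{m-1}\mid Y_\infty)\,.
\end{aligned}
$$
Divide by $Jt$ and let $J$, $m$ and $t$ tend to infinity, in this order. By
\eqref{eq:coarse} we get $I(Y_\infty)=0$, and Lemma \ref{lem:I} completes the proof.
\end{proof}

\section{Optimality of the logarithmic condition}\label{optimal}

Let $\Ga$ be finitely generated, and let $B_t$ be the ball of radius $t$ around $o$
in a Cayley graph. Part (a) below is a variant of known examples without
stabilization; see \cite[\S6]{Er}. Part (b) rests on a telescoping sum, like the
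classical example in which joins and decreasing intersections of $\sigma$-algebras
do not commute (recalled in \cite{FT}).

\begin{thm}\label{thm:sharp}
Suppose that simple random walk on $\Ga$ is transient. Let $R$ be a random variable
in $\{0,1,2,\dots\}$ with $\Ex R=\infty$. For each of the two properties below,
there is a symmetric measure $\mu$ on $\Zr\wr\Ga$ with that property, such that
$\supp(\mu)$ generates the group, $(X_n)$ is a lazy simple random walk, and
$|\supp(\etab_1)|$ is stochastically dominated by $2|B_R|$.
\begin{itemize}
\item[(a)] Almost surely, the lamps do not stabilize.
\item[(b)] The lamps stabilize, but $\beta^*$ is not a function of $Y_\infty$ and
the trajectory $(X_n)$. In particular, $(Y_\infty,\xi)$ is not maximal.
\end{itemize}
\end{thm}

\begin{proof}
With probability $1/2$, the lamplighter moves to a uniformly chosen neighbour and
changes no lamp. Otherwise he stays, and makes a \emph{small} or a \emph{large
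switch}, with probability $1/4$ each. A small switch has increment
$a\delta_o+a'\delta_{d_0}$, for a fixed point $d_0\ne o$. A large switch has a
radius distributed like $R$. The coefficients $a,a'$, and the $a_x$ below, are
independent and uniform in $\Zr$. Symmetry, generation and the bound on the number
of lamps will be evident from the formulas.

Since $\Ex R=\infty$, almost surely there are infinitely many $n$ such that step $n$
is a large switch of radius at least $n$. At such a time, $X_{n-1}$ lies in the ball
of that radius around $o$.

\smallskip
(a) Let a large switch of radius $R$ have increment $\sum_{x\in B_R}a_x\delta_x$. At
each of the times just mentioned, the lamp at $o$ changes with probability $1-1/r$,
independently. So it changes infinitely often.

\smallskip
(b) Choose integers $0=t_0<t_1<\cdots$ such that for each $k\ge1$, the following has
probability at least $1-2^{-k-1}$: there is $n\ge2$ for which step $n$ is a large
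switch whose radius is at least $n$ and lies in $[t_{k-1},t_k)$. Let $n_k$ be the
first such $n$.

The Green function of $(X_n)$ vanishes at infinity, by dominated convergence, since
$\wt\mu^{(n)}(x)\le\wt\mu^{(2\lfloor n/2\rfloor)}(o)$. So we can choose distinct
points $d_0,d_1,\ldots\ne o$ inductively such that $(X_n)$ makes at most $2^{-l}$
expected visits to
$$
O_l=H_l\,\{d_l,d_l^{-1}\}\,H_l\,,\quad\text{where}\quad
H_l=\{o,d_0^{\pm1},\dots,d_{l-1}^{\pm1}\}\,B_{t_{l+1}}\,.
$$
Almost surely, $O=\bigcup_lO_l$ is visited only finitely often. A large switch of
radius $R\in[t_{k-1},t_k)$ is said to have \emph{type} $k$, and its increment is
$$
\sum_{x\in B_R}a_x\bigl(\delta_{x^{-1}d_k}-\delta_{x^{-1}d_{k-1}}\bigr).
$$

Suppose that a switch of type $k$ at position $X$ changes the lamp at $v$. Then
$X=vd_j^{-1}x$ with $j\in\{k-1,k\}$ and $x\in B_{t_k}$. If $v\in B_{t_k}$, this
implies $X\in O_j$. The finitely many remaining types, and the small switches, can
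change $v$ only from a finite set of positions. Hence the lamps stabilize.

Next consider the homomorphism $\Lambda:\CC\to\Zr$,
$\Lambda(\eta)=\sum_l\eta(d_l)$. In a switch of type $k$ at position $X$, the term
with $x=X$ adds a multiple of $\delta_{d_k}-\delta_{d_{k-1}}$, which leaves
$\Lambda$ unchanged. A term with $x\ne X$ can affect $\Lambda$ only if
$X=d_ld_j^{-1}x$ with $j\in\{k-1,k\}$ and $l\ne j$, and then $X\in O_{\max\{j,l\}}$.
A small switch can affect $\Lambda$ only if $X\in O\cup\{o\}$. Therefore
$\Lambda(Y_n)$ is eventually constant. Its limit $\Lambda_\infty$ is a
shift-invariant function of $(Z_n)$, and hence a function of $\beta^*$.

Let $E$ be the event that step $1$ is a small switch and that all $n_k$ exist. It
has probability at least $1/8$ and does not depend on the coefficients. On $E$, add
$1$ to the coefficient $a'$ of step $1$. For every $k$, also add $1$ to the
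coefficient $a_x$ of step $n_k$ with $x=X_{n_k-1}$. This transformation of $E$
preserves the measure and the trajectory $(X_n)$. It adds to $Y_\infty$ the
pointwise sum
$$
\delta_{d_0}+\sum_{k\ge1}(\delta_{d_k}-\delta_{d_{k-1}})=0\,,
$$
while it adds $1$ to $\Lambda(Y_n)$ for every $n\ge1$. So $\Lambda_\infty$ is not
almost surely a function of $Y_\infty$ and $(X_n)$.
\end{proof}

\begin{cor}\label{cor:sharp}
Let $\Ga$ be finitely generated and non-amenable, and let $N\ge2$ be an integer
random variable with $\Ex\log N=\infty$. Then each of {\rm(a)} and {\rm(b)} occurs
with $|\supp(\etab_1)|$ stochastically dominated by $N$.
\end{cor}

\begin{proof}
Take $R=\max\{t:2|B_t|\le N\}$. Balls grow at most exponentially, so
$\Ex R=\infty$.
\end{proof}

Now take $\Ga=\Z^3$ and $R$ with $\Ex R=\infty$ and $\Ex\log(1+R)<\infty$. The
measures of Theorem \ref{thm:sharp} then satisfy \eqref{eq:log}. Thus
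non-amenability cannot be replaced by transience in Theorem \ref{thm:Poisson}, even
if the lamps are assumed to stabilize.

\section{The Dirichlet problem at infinity}\label{Dirichlet}

We return to the tree case. The closure of $\Pi$ is $\whCC\times\bd\T$. In
\cite[\S4]{KW}, the following was proved for irreducible walks whose lamplighter
operates at bounded range.

\begin{thm}\label{thm:Diri}
Suppose that $\supp(\mu)$ generates $\Gamma$ and that \eqref{eq:log} holds. Then
every continuous function $\phi$ on $\whCC\times\bd\T$ has a continuous extension to
$\Gamma\cup(\whCC\times\bd\T)$ that is $\mu$-harmonic on $\Gamma$.
\end{thm}

\begin{proof}
The function $g\mapsto\Ex\,\phi(gZ_\infty)$ is harmonic. It suffices to show that
$gZ_\infty=(\eta+T_xY_\infty,\,xX_\infty)$ tends to $(\zeta,\uf)$ in probability when
$g=(\eta,x)\to(\zeta,\uf)\in\whCC\times\bd\T$.

We have $(xX_\infty|x)=|x|-(x^{-1}|X_\infty)$. As the distribution of $X_\infty$ has
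no atoms, this is at least $|x|/2$ with probability tending to $1$. So
$xX_\infty\to\uf$ in probability. For each vertex $v$,
$$
\Prob[T_xY_\infty(v)\ne0]\le\sum_{n\ge1}\Prob[x^{-1}v\in L_n]\,.
$$
Each term tends to $0$ as $|x|\to\infty$, because $L_n$ is finite. By
\eqref{eq:touch} and dominated convergence, so does the sum.
\end{proof}

\section{Final remarks}\label{remarks}

The proof of the first part of Theorem \ref{thm:Poisson} uses the generating
property of $\supp(\mu)$ only for the spectral radius and in Step 1. It therefore
shows more. If \eqref{eq:log} holds and $\supp(\wt\mu)$ generates a non-amenable
subgroup, then $Y_\infty$ is either almost surely constant or maximal.

\medskip

Proposition \ref{pro:criterion} also applies to the base walk on $\Ga\equiv\T$.
Suppose that $\supp(\wt\mu)$ generates $\Ga$ and that $\Ex\log(1+|\xb_1|)<\infty$.
The two limits of $(X_n)_{n\in\Z}$ are distinct ends. By the ergodic theorem,
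infinitely many $X_n$ with $n\ge1$ lie within a fixed distance of the geodesic
joining them, and hence of the ray from $o$ to $X_\infty$. Since $|X_n|\le e^{o(n)}$,
the criterion shows that $\bd\T$ is the Poisson boundary of $(X_n)$, also when the
entropy is infinite. For free semigroups, see \cite{FT}.

\medskip

Some questions remain open. Over an amenable base group with transient projection
and finite lamp group, we do not know whether $\Ex|\supp(\etab_1)|<\infty$ makes
$Y_\infty$ maximal when the entropy is infinite. In the tree case, the walks of
Theorem \ref{thm:sharp}(b) converge in $\whCC\times\widehat\T$, but we do not claim
that their limits lie in $\Pi$. The construction of \cite{ChFr} does give walks that
converge to $\Pi$ and have a larger Poisson boundary. By Theorem \ref{thm:Poisson}
they violate \eqref{eq:log}, and we do not know how narrowly they can do so.

\end{document}
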